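# Degree and rooted-subgraph distributions of dense W-random graphs: limit theorems without smoothness, and the Kolmogorov–Smirnov law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delmas, Dhersin and Sciauveau proved a finite-dimensional central limit theorem for the empirical degree distribution function of a graph sampled from a $C^3$ graphon with increasing degree function. They conjectured a functional version and asked for an analogue for rooted subgraph counts. We prove the central limit theorem for every graphon and every rooted subgraph, at almost every threshold. For degrees, convergence holds in $L^1$ if and only if the limiting degree law is absolutely continuous on $(0,1)$. We prove the conjecture on the open interval, with a necessary and sufficient condition. On the closed interval it fails because of non-Gaussian boundary layers. We compute these and obtain the limit law of the Kolmogorov–Smirnov statistic.

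## 1. Known results

Let $W:[0,1]^2\to[0,1]$ be a graphon, that is, a symmetric Borel function. Give the vertices $1,\dots,n$ independent uniform labels $X_i$. Given the labels, the edge indicators $A_{ij}$ are independent Bernoulli$(W(X_i,X_j))$ variables. Write $W_x=W(x,\cdot)\in L^2=L^2[0,1]$ and $D(x)=\int W_x$, and put

$$\Pi_n(y)=\frac1n\#\Big\{i:\frac{\deg i}{n-1}\le D(y)\Big\},\qquad \chi_n(y)=\sqrt n\,(\Pi_n(y)-y).$$

Let $\mathbb G$ be the centered Gaussian process on $L^2$ with covariance $\operatorname{Cov}(g,g')=\int gg'-\int g\int g'$. Set

$$\chi(y)=\mathbb G\big(\mathbf 1_{[0,y]}-W_y/D'(y)\big).$$

Extending a consistency result of Bickel, Chen and Levina [2], Delmas, Dhersin and Sciauveau [7, Theorem 7.2] proved that the finite-dimensional distributions of $\chi_n$ on $(0,1)$ converge to those of $\chi$, provided that

$$W\in C^3([0,1]^2),\qquad D'>0,\qquad W\le 1-\varepsilon_0,\qquad D\ge\varepsilon_0>0. \tag{1}$$

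They left two problems open.

1. They conjectured convergence in the Skorokhod space [7, Remark 7.4]. Their stated goal was a Kolmogorov–Smirnov test.
2. They asked for the analogue for the distribution function of rooted triangle densities, and of general rooted subgraph densities [7, end of §1.3]. For these they treated only $C^2$ test functions.

The closest later work is by Lunde and Lahiri [11]. They treat sparse graphs with edge probabilities $\rho_nw\wedge1$, where $w\in L^{2+\beta}$, $n\rho_n/\log n\to\infty$ and $n\rho_n^{2+\beta}\to0$. Their finite-dimensional theorem for degrees assumes, among other things, an $L^2$-continuous kernel bounded below and a continuous degree density. Under further regularity they obtain functional convergence on compact intervals in the interior of the support, and on unbounded intervals. They also show that uniform limits fail at atoms. Their hypotheses exclude the dense model studied here, and we make no claim about the sparse one.

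Maugis [12] proves central limit theorems for rooted subgraph statistics. Daniel and Mukherjee [6] treat codegree distributions under vertex sampling, for $C^{1,\alpha}$ test functions. To our knowledge, both problems above were still open.

## 2. New results

Let $\mathbb G_n(g)=n^{-1/2}\sum_{i\le n}(g(X_i)-\int g)$. We realize the graphs, each with its own labels, and $\mathbb G$ on one probability space so that

$$\mathbb G_n(g)\to\mathbb G(g)\quad\text{in }L^2(\mathbb P),\ \text{for every }g\in L^2. \tag{2}$$

To do so, apply Skorokhod's representation theorem to $(\mathbb G_n(g_i))_{i\ge1}$ for a dense sequence $(g_i)$. Then sample the labels and edges from their conditional law. Since $\mathbb G_n(g)$ and $\mathbb G(g)$ both have variance $\operatorname{Var}g$, (2) follows. Convergence in probability below refers to this coupling and implies convergence in law.

Throughout, $N$ is a standard normal variable and

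$$\Psi(z,\sigma)=\mathbb E(z+\sigma N)^+ .$$

The function $\Psi$ is increasing and 1-Lipschitz in $z$, tends to $0$ as $z\to-\infty$, and satisfies $\Psi(z,\sigma)-\Psi(-z,\sigma)=z$. We write $\mathcal D[a,b]$ for the Skorokhod space.

### 2.1 Degrees

**Theorem 1.**

**(a)** Let $D$ be nondecreasing. The finite-dimensional distributions of $\chi_n$ converge to those of $\chi$ on the set of $y\in(0,1)$ which are Lebesgue points of $x\mapsto W_x\in L^2$ and at which $D'(y)\in(0,\infty)$ exists. This set contains almost every $y$ with $D'(y)>0$.

In (b)–(d), assume that $D\in C^1[0,1]$, that $D'>0$, and that $x\mapsto W_x\in L^2$ is continuous.

**(b)** The processes $\chi_n$ converge in law in $\mathcal D[a,b]$ for all $0<a<b<1$ if and only if $\chi$ has a continuous version on $(0,1)$. In that case $\sup_{[a,b]}|\chi_n-\chi|\to0$ in probability.

**(c)** Suppose that $\chi$ has a continuous version on $[0,1]$. Put $\gamma_y=\big(\int W_y(1-W_y)\big)^{1/2}/D'(y)$. Then, uniformly in $y\in[0,1]$,

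$$\chi_n(y)=\chi(y)+\Psi\big(-\chi(0)-\sqrt n\,y,\ \gamma_0\big)-\Psi\big(\chi(1)-\sqrt n\,(1-y),\ \gamma_1\big)+o_{\mathbb P}(1). \tag{3}$$

Consequently,

$$\sqrt n\sup_{0\le y\le1}|\Pi_n(y)-y|\ \xrightarrow{\ d\ }\ \max\Big\{\sup_{[0,1]}|\chi|,\ \Psi(\chi(0),\gamma_0),\ \Psi(-\chi(1),\gamma_1)\Big\}. \tag{4}$$

If $D(0)>0$, then $(\chi_n)$ is not tight in $\mathcal D[0,1]$.

**(d)** The process $\chi$ has a continuous version on $[0,1]$ if $\|W_x-W_y\|_2\le C\,(\log(e/|x-y|))^{-p}$ for some $p>1/2$. On the other hand, there is a continuous $W$ with values in $[1/8,7/8]$ and $D(x)=3/8+x/4$ for which $\sup_{[1/4,1/2]}|\chi_n|\to\infty$ in probability.

Thus under (1), and under much weaker conditions, the conjecture is true on $(0,1)$ and false on $[0,1]$.

The boundary terms change the Kolmogorov–Smirnov law. Under (1) we have $\gamma_0>0$. Since $\Psi(z,\gamma_0)\ge\gamma_0/\sqrt{2\pi}-|z|$, the limit in (4) is always at least $\gamma_0/\sqrt{8\pi}$. In contrast, the supremum norm of a continuous centered Gaussian process is arbitrarily small with positive probability.

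### 2.2 Arbitrary graphons and rooted subgraphs

From now on no monotonicity is assumed. This is a real gain even for degrees, since a graphon need not have an equivalent version with monotone degree function [10].

Let $H$ be a finite simple graph with roots $1,\dots,k$ and further vertices $k+1,\dots,k+q$, where $k,q\ge1$. Let $E_0$ be the set of edges joining two roots, and $E_1$ the set of other edges.

For a $k$-tuple $\alpha$ of distinct vertices, put $Y_\alpha=\prod_{ab\in E_0}A_{\alpha_a\alpha_b}$. Among the injections $V(H)\to[n]$ extending $\alpha$, let $T_\alpha$ be the proportion that send every edge of $E_1$ to an edge. Then $Y_\alpha T_\alpha$ is the rooted injective homomorphism density of [7]. For $x\in[0,1]^k$ put

$$\tau(x)=\int\prod_{ab\in E_1}W(x_a,x_b)\,dx_{k+1}\cdots dx_{k+q},\qquad \nu(dx)=\prod_{ab\in E_0}W(x_a,x_b)\,dx .$$

Let $\mu$ be the image of $\nu$ under $\tau$. For $t\in[0,1]$ define

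$$F_n(t)=\operatorname{avg}_\alpha\mathbf 1\{Y_\alpha T_\alpha\le t\},\qquad F(t)=\mathbb P(Y_\alpha\tau(X_\alpha)\le t),\qquad Z_n=\sqrt n\,(F_n-F).$$

To describe the limit, sample a graph on $V(H)$ with the root labels fixed at $x$. Let $h$ be the indicator that all edges of $E_1$ are present. For a non-root $v$ let $\zeta_v=(X_v,A_{1v},\dots,A_{kv})$. Let $\zeta$, with first coordinate $X$, have the common law of the $\zeta_v$. Define

$$\ell_x(z)=\sum_{v>k}\mathbb E[h\mid\zeta_v=z],\qquad \psi_x(u)=\mathbb E[\ell_x(\zeta)\mid X=u],\qquad \sigma_x^2=\mathbb E\operatorname{Var}(\ell_x(\zeta)\mid X).$$

We use the explicit versions of these quantities, obtained by integrating products of values of $W$. The pair $\theta_x=(\psi_x,\sigma_x)$ lies in the Polish space $\Theta=\{\psi\in L^2:0\le\psi\le q\}\times[0,q]$.

*Degrees* are the case in which $H$ is an edge with one root. Then $Y_\alpha=1$, $\tau=D$, $\psi_x=W_x$ and $\sigma_x^2=\int W_x(1-W_x)$.

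Call $t$ **regular** if there is a finite measure $\kappa_t$ on $\Theta$ such that

$$\frac{d}{ds}\Big|_{s=t}\int_{\{\tau\le s\}}g(\theta_x)\,\nu(dx)=\int g\,d\kappa_t\qquad\text{for all }g\in C_b(\Theta).$$

Put $a_t(u)=\sum_{i=1}^k\mathbb P(Y_\alpha\tau(X_\alpha)\le t\mid X_{\alpha_i}=u)$ and, for regular $t$,

$$m_t=\int\psi\,\kappa_t(d\psi,d\sigma),\qquad Z(t)=\mathbb G(a_t-m_t).$$

**Theorem 2 (no hypotheses).** For every $W$ and $H$, Lebesgue-almost every $t\in[0,1]$ is regular. At every regular $t$,

$$\mathbb E\,|Z_n(t)-\mathbb G_n(a_t-m_t)|^2\to0 .$$

Hence the finite-dimensional distributions of $Z_n$ at regular points converge to those of $Z$.

**Theorem 3 (convergence in $L^1$).**

**(a)** If $\mu$ is absolutely continuous on $(0,1)$, then $\mathbb E\int_0^1|Z_n-Z|\,dt\to0$. In particular, $\sqrt n$ times the 1-Wasserstein distance between $F_n$ and $F$ converges in law to $\int_0^1|Z|$.

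**(b)** For degrees this condition is necessary. If it fails, no subsequence of $(Z_n)$ is tight in $L^1[0,1]$.

For uniform convergence, fix a compact interval $J\subset[0,1]$ and a compact interval $O\subset\mathbb R$ whose interior contains $J$. We use two assumptions.

- **(A)** On $\{\tau\in O\}$, the image of $\nu$ under $x\mapsto(\tau(x),\theta_x)$ is $dt\,\kappa_t(d\theta)$. Here $t\mapsto\kappa_t$ is càdlàg for weak convergence of finite measures and has finitely many jumps.
- **(B)** $\mathbb G$ has a continuous version on a compact set $K\subset L^2$ containing $\{\psi_x:\tau(x)\in O\}$.

Let $t_j$ be the jump points in $J$. Put $b(u,z,\sigma)=\Psi(z-u,\sigma)$ for $u\ge0$, and $b(u,z,\sigma)=\Psi(u-z,\sigma)$ for $u<0$. Define

$$L_j(u)=\int b(u,\mathbb G(\psi),\sigma)\,d(\kappa_{t_j}-\kappa_{t_j-}).$$

**Theorem 4 (uniform convergence).** Assume (A) and (B). Then $t\mapsto\mathbb G(a_t)$ has a continuous version on $J$. With $Z(t)=\mathbb G(a_t)-\int\mathbb G(\psi)\,d\kappa_t$,

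$$\sup_{t\in J}\Big|Z_n(t)-Z(t)-\sum_jL_j\big(\sqrt n\,(t-t_j)\big)\Big|\to0\quad\text{in probability}.$$

**Corollary 5.** Let $W\in C^1([0,1]^2)$ and let $H$ be arbitrary. Let $\mathcal C$ be the compact set of critical values of the restrictions of $\tau$ to the closed faces of $[0,1]^k$, of all dimensions $0,\dots,k$. On every compact interval $J\subset[0,1]\setminus\mathcal C$, the process $Z$ is continuous and $\sup_J|Z_n-Z|\to0$ in probability. If $W\in C^k$, then $\mathcal C$ is Lebesgue-null.

Theorems 2–4 and Corollary 5 answer the second problem.

**Sources of the methods.** The term $-\mathbb G(m_t)$ is analogous to the correction for empirical processes of pseudo-observations [1, 14]. We use Hoeffding's averaging over permutations [8], Lindeberg's method with a smoothed maximum [4, 5], and the following two published results.

- **Rio [13]; see also [3].** Let $\xi_j$ be independent and centered, with $s^2=\sum\mathbb E\xi_j^2>0$. The squared 2-Wasserstein distance between $\sum\xi_j$ and $sN$ is at most $C\sum\mathbb E\xi_j^4/s^2$, with $C$ universal. In particular, it is at most $Ca^2$ if all $|\xi_j|\le a$.
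- **Itô–Nisio [9].** For a separable Gaussian process on a compact interval that is continuous in quadratic mean, the function assigning to each point the oscillation of the path there is almost surely equal to a deterministic function.

## 3. Preliminaries

Let $\phi(s,v)=\mathbf 1\{s+v\le0\}-\mathbf 1\{s\le0\}$. This function is nonincreasing in $v$, and

$$|\phi(s,v)|\le\mathbf 1\{|s|\le|v|\},\qquad\int_{\mathbb R}\phi(s,v)\,ds=-v. \tag{5}$$

Put $V_\alpha=\sqrt n\,(T_\alpha-\tau(X_\alpha))$. Then $Z_n=U_n+S_n$, where

$$U_n(t)=\sqrt n\,\big(\operatorname{avg}_\alpha\mathbf 1\{Y_\alpha\tau(X_\alpha)\le t\}-F(t)\big),$$

$$S_n(t)=\sqrt n\,\operatorname{avg}_\alpha Y_\alpha\,\phi\big(\sqrt n(\tau(X_\alpha)-t),V_\alpha\big).$$

For $j\notin\alpha$, let $\zeta_{\alpha j}=(X_j,A_{\alpha_1j},\dots,A_{\alpha_kj})$ and $\xi_{\alpha j}=\ell_{X_\alpha}(\zeta_{\alpha j})-q\tau(X_\alpha)$. Given $X_\alpha=x$, the $\xi_{\alpha j}$ are i.i.d., centered and bounded by $q$. Their variance is $\operatorname{Var}\psi_x+\sigma_x^2$.

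**Lemma 6.** Let $I\supseteq\alpha$ be a set of at most $2k$ vertices. Let $\mathcal F_I$ be generated by the labels and edges inside $I$. With constants depending only on $H$:

(i) $\mathbb P(|V_\alpha|\ge s\mid\mathcal F_I)\le Ce^{-cs^2}$ for $s\ge0$;

(ii) $V_\alpha=n^{-1/2}\sum_{j\notin I}\xi_{\alpha j}+R_\alpha$, where $\mathbb E[R_\alpha^2\mid\mathcal F_I]\le C/n$.

*Proof.* Define $T'$ like $T_\alpha$, but send the non-roots only to the $n'=n-|I|$ vertices outside $I$. Then $|T'-T_\alpha|\le C/n$.

Condition on $\mathcal F_I$, with $X_\alpha=x$. The variable $T'$ is an average of copies of $h$, indexed by $q$-tuples of distinct vertices. Copies indexed by disjoint tuples are independent. So $T'$ is an average, over permutations, of means of $\lfloor n'/q\rfloor$ independent Bernoulli$(\tau(x))$ variables. Jensen's inequality and Hoeffding's bound on the moment generating function give (i).

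Two copies whose tuples share exactly one vertex $j$ are conditionally independent given $\zeta_{\alpha j}$. For each pair of positions of the shared vertex, such pairs of tuples have proportion $1/n'+O(n^{-2})$. Pairs sharing more vertices have proportion $O(n^{-2})$. Hence

$$\operatorname{Var}T'=\operatorname{Var}(\ell_x(\zeta))/n'+O(n^{-2}).$$

The orthogonal projection of $T'-\tau(x)$ onto sums of functions of single $\zeta_{\alpha j}$ is $\frac1{n'}\sum_{j\notin I}\xi_{\alpha j}$. Its variance is $\operatorname{Var}(\ell_x(\zeta))/n'$. Pythagoras' theorem gives (ii). ∎

**Lemma 7.** We have $\sup_t\mathbb E|U_n(t)-\mathbb G_n(a_t)|^2\le C/n$. If the restriction of $F$ to $J$ is continuous, then $\mathbb G(a_t)$ has a continuous version on $J$, and $\sup_{t\in J}|U_n(t)-\mathbb G(a_t)|\to0$ in probability.

*Proof.* The first claim follows from the same variance count, with $X_j$ in place of $\zeta_{\alpha j}$.

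Let $r=\lfloor n/k\rfloor$. The process $U_n$ is an average, over permutations, of $\sqrt{n/r}$ times the empirical process of $r$ i.i.d. variables with distribution function $F$. The modulus of continuity $\operatorname{osc}_\eta$ on $J$ is a seminorm. Donsker's theorem, with the Dvoretzky–Kiefer–Wolfowitz inequality for uniform integrability, therefore gives

$$\lim_{\eta\to0}\limsup_n\mathbb E\operatorname{osc}_\eta(U_n)=0.$$

Together with convergence at each fixed $t$, which follows from (2), this proves the second claim. ∎

## 4. Proof of Theorem 2

**Almost every point is regular.** Disintegrate the image of $\nu$ under $(\tau,\theta)$ as $\mu(dt)\pi_t(d\theta)$, with $\pi_t$ probability measures. Let $f$ be the density of the absolutely continuous part of $\mu$.

For fixed $g\in C_b(\Theta)$, Lebesgue's differentiation theorem shows that $s\mapsto\int_{\{\tau\le s\}}g(\theta_x)\,d\nu$ has derivative $f(t)\int g\,d\pi_t$ at almost every $t$. Take $t$ at which this holds for $g=1$ and for a countable convergence-determining family.

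If $f(t)=0$, then $t$ is regular with $\kappa_t=0$. If $f(t)>0$, the normalized laws of $\theta_x$ on $\{t<\tau\le t+\eta\}$ and on $\{t-\eta<\tau\le t\}$ converge weakly to $\pi_t$ as $\eta\downarrow0$. So $t$ is regular with $\kappa_t=f(t)\pi_t$. In particular,

$$\|m_t\|_2\le qf(t)\quad\text{for almost every }t. \tag{6}$$

**Reduction to two moments.** Fix a regular $t$. Write $S_n=S_n(t)$ and $m=m_t$, and note that $m$ is bounded. By Lemma 7 it suffices to prove $\mathbb E(S_n+\mathbb G_n(m))^2\to0$. This follows from

$$\mathbb ES_n^2\to\operatorname{Var}m,\qquad\mathbb E[S_n\mathbb G_n(m)]\to-\operatorname{Var}m. \tag{7}$$

Put $s_x=\sqrt n(\tau(x)-t)$. Let $\lambda_n$ be the image of $\sqrt n\,\nu$ under $x\mapsto(s_x,\theta_x)$. By regularity, $\lambda_n\to ds\otimes\kappa_t$ weakly on $[a,a']\times\Theta$ for all $a<a'$. Regularity also gives $\mu[t-\eta,t+\eta]\le C\eta$ for all $\eta>0$, so

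$$\lambda_n\{|s|\le M\}\le CM\qquad\text{for all }M>0\text{ and all }n. \tag{8}$$

**The second moment.** Let $\Delta_\alpha=Y_\alpha\phi(s_{X_\alpha},V_\alpha)$. By (5), Lemma 6(i) and (8), $\mathbb E|\Delta_\alpha|=O(n^{-1/2})$. Intersecting pairs $(\alpha,\alpha')$ have proportion $O(1/n)$. They therefore contribute $O(n^{-1/2})$ to $\mathbb ES_n^2$.

For disjoint $\alpha,\alpha'$,

$$n\,\mathbb E\Delta_\alpha\Delta_{\alpha'}=n\iint p_n(x,x')\,\nu(dx)\,\nu(dx').$$

Here $p_n(x,x')$ is the expectation of $\phi(s_x,V_\alpha)\phi(s_{x'},V_{\alpha'})$ given $X_\alpha=x$, $X_{\alpha'}=x'$ and $Y_\alpha=Y_{\alpha'}=1$. Lemma 6(i), with $I=\alpha\cup\alpha'$, and Cauchy–Schwarz give

$$|p_n(x,x')|\le Ce^{-c(s_x^2+s_{x'}^2)}. \tag{9}$$

Under this conditioning, Lemma 6(ii) shows that $(V_\alpha,V_{\alpha'})$ is a normalized sum of bounded i.i.d. vectors, up to an $L^2$ error $O(n^{-1/2})$. The variables $\zeta_{\alpha j}$ and $\zeta_{\alpha'j}$ are conditionally independent given $X_j$. So, writing $\theta_x=(\psi,\sigma)$ and $\theta_{x'}=(\psi',\sigma')$, the covariance matrix of these vectors is

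$$\Sigma=\begin{pmatrix}\operatorname{Var}\psi+\sigma^2&\operatorname{Cov}(\psi,\psi')\\ \operatorname{Cov}(\psi,\psi')&\operatorname{Var}\psi'+\sigma'^2\end{pmatrix}.$$

Let $(V,V')\sim\mathcal N(0,\Sigma)$ and $p(s,\theta,s',\theta')=\mathbb E\,\phi(s,V)\phi(s',V')$. A centered Gaussian variable, even a degenerate one, has no atom away from $0$. Hence $p$ is continuous where $ss'\ne0$.

Moreover, $p_n(x,x')-p(s_x,\theta_x,s_{x'},\theta_{x'})\to0$ uniformly on the region $1/M\le|s_x|,|s_{x'}|\le M$. Indeed, any sequence of such points has a subsequence along which $(s_x,s_{x'},\Sigma)$ converges. The central limit theorem for bounded triangular arrays applies along that subsequence.

By (8) and (9), the contribution from outside this region tends to $0$ as $M\to\infty$, uniformly in $n$. Using (5) and Fubini's theorem, we obtain

$$\lim_n\mathbb ES_n^2=\iint\Big(\iint p\,ds\,ds'\Big)d\kappa_t\,d\kappa_t=\iint\mathbb E[VV']\,d\kappa_t\,d\kappa_t=\operatorname{Var}m .$$

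**The mixed moment.** By symmetry, $\mathbb E[S_n\mathbb G_n(m)]=\sqrt n\,\mathbb E[\Delta_\alpha\mathbb G_n(m)]$. Condition on $X_\alpha=x$ and $Y_\alpha=1$. The pair $(V_\alpha,\mathbb G_n(m))$ is again a normalized sum of bounded i.i.d. vectors, up to an $L^2$ error $O(n^{-1/2})$. Let $(V,V')$ now be the Gaussian vector with their covariance, so that $\mathbb EVV'=\operatorname{Cov}(\psi_x,m)$.

The conditional second moment of $\mathbb G_n(m)$ is bounded. This gives uniform integrability. By Cauchy–Schwarz, it also bounds the conditional expectation of $|\phi(s_x,V_\alpha)\mathbb G_n(m)|$ by $Ce^{-cs_x^2}$. The argument above then yields

$$\lim_n\mathbb E[S_n\mathbb G_n(m)]=\iint\mathbb E[\phi(s,V)V']\,ds\,d\kappa_t=-\int\operatorname{Cov}(\psi,m)\,d\kappa_t=-\operatorname{Var}m .$$

This proves (7). ∎

## 5. Proof of Theorem 3

**(a)** Take a jointly measurable version of $Z$. By Theorem 2 and (2), $\mathbb E|Z_n(t)-Z(t)|\to0$ for almost every $t$.

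On the event $\tau(X_\alpha)\in\{0,1\}$ we have $V_\alpha=0$ almost surely. So (5) and Lemma 6(i) give

$$\mathbb E|S_n(t)|\le C\int_0^1\sqrt n\,e^{-cn(s-t)^2}f(s)\,ds .$$

The right side converges in $L^1(dt)$ to a multiple of $f$, and is therefore uniformly integrable. Also $\mathbb E|U_n(t)|\le C$, and $\mathbb E|Z(t)|\le k+qf(t)$ by (6). Vitali's theorem proves (a).

**(b)** Suppose that a subsequence of $(Z_n)$ is tight in $L^1$. By Lemma 7 and (2), $U_n$ converges in $L^1(\mathbb P\otimes dt)$. Hence, along a further subsequence, $S_n$ converges in law to a random element $S$ of $L^1[0,1]$.

For $g\in C^1[0,1]$, Taylor's formula and Lemma 6(i) give

$$\int_0^1 gS_n=-\frac1{\sqrt n}\sum_i\int_{D(X_i)}^{T_i}g=-\sqrt n\,\operatorname{avg}_{i\ne j}\,g(D(X_i))\big(A_{ij}-D(X_i)\big)+o_{\mathbb P}(1).$$

The averaged term has conditional mean $0$ given $X_i$. Given $X_j=u$, its conditional mean is

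$$M_g(u)=\int g(D(x))\big(W(x,u)-D(x)\big)\,dx.$$

The variance count of Lemma 6 gives $\int gS_n=-\mathbb G_n(M_g)+o_{\mathbb P}(1)$. Thus $\int gS\sim\mathcal N(0,\|M_g\|_2^2)$. This extends to every bounded Borel $g$, by approximating $g$ boundedly and $(dt+\mu)$-almost everywhere by $C^1$ functions.

Suppose that $B\subset(0,1)$ is a Lebesgue-null Borel set with $\mu(B)>0$. Take $g_0=\mathbf 1_B$ and $g_1(t)=t\mathbf 1_B(t)$. Then $\int g_iS=0$, so $M_{g_0}=M_{g_1}=0$ almost everywhere. By the symmetry of $W$,

$$0=\int M_{g_0}\,(g_1\circ D)-\int M_{g_1}\,(g_0\circ D)=\mu(B)\int_Bt^2\,d\mu-\Big(\int_Bt\,d\mu\Big)^2 .$$

This is the equality case of Cauchy–Schwarz. So $\mu|_B$ is a single atom, at some $t_0\in(0,1)$.

Put $Q_n=F(t_0)-F_n(t_0+n^{-1/2})$. The law of large numbers and the central limit theorem for binomial variables give

$$\mathbb EQ_n\to\mu\{t_0\}\;\mathbb P\big(\sqrt{t_0(1-t_0)}\,N>1\big)>0 .$$

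As $Q_n\le1$, there is $\eta>0$ with $\mathbb P(Q_n>\eta)>\eta$ for all large $n$. By monotonicity, $\int_{t_0}^{t_0+n^{-1/2}}|Z_n|\ge Q_n$. This contradicts tightness, because compact subsets of $L^1$ are uniformly integrable. ∎

## 6. Proof of Theorem 4

The idea is to keep only about $n^{3/4}$ disjoint root tuples. This is few enough to neglect their influence on one another. It is also enough to resolve windows of width $n^{-1/2}$.

We write $\|\cdot\|$ for the supremum norm on $J$ or on $K$. We may assume $K\subset\{0\le\psi\le q\}$.

By Lemma 6(i), tuples with $\tau(X_\alpha)\notin O$ contribute at most $C\sqrt n\,e^{-cn}$ to $\mathbb E\|S_n\|$. In studying $S_n$ we therefore multiply $Y_\alpha$ and $\nu$ by $\mathbf 1\{\tau\in O\}$, and set $\kappa_t=0$ outside $O$. Then $Y_\alpha=1$ implies $\psi_{X_\alpha}\in K$, and the masses of the $\kappa_t$ are bounded. For $t$ in the interior of $O$, both $\kappa_t$ and $\kappa_{t-}$ are carried by the closed set $K\times[0,q]$.

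### 6.1 A deterministic expansion

For $g\in C(K)$ and $t\in J$, define

$$\Lambda_n[g](t)=\sqrt n\int\mathbb E\,\phi\big(\sqrt n(\tau(x)-t),\,g(\psi_x)+\sigma_xN\big)\,\nu(dx),$$

$$\Gamma_n[g](t)=-\int g(\psi)\,d\kappa_t+\sum_j\int b\big(\sqrt n(t-t_j),g(\psi),\sigma\big)\,d(\kappa_{t_j}-\kappa_{t_j-}).$$

The expectation in $\Lambda_n$ is over $N$ only. By Lemma 7, the theorem follows from

$$\mathbb E\,\|S_n-\Gamma_n[\mathbb G]\|\to0. \tag{10}$$

From (5) and the bound on the masses,

$$\|\Gamma_n[g]-\Gamma_n[g']\|\le C\|g-g'\|,\qquad\|\Lambda_n[g]\|+\|\Gamma_n[g]\|\le C(1+\|g\|). \tag{11}$$

**Lemma 8.** $\|\Lambda_n[g]-\Gamma_n[g]\|\to0$, uniformly for $g$ in compact subsets of $C(K)$.

*Proof.* If $\|g'-g\|\le\eta$, then $\Lambda_n[g+\eta]\le\Lambda_n[g']\le\Lambda_n[g-\eta]$. With (11), this reduces the claim to a fixed $g$.

Put $\varphi(s,\theta)=\mathbb E\,\phi(s,g(\psi)+\sigma N)$. By (A),

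$$\Lambda_n[g](t)=\int_{\mathbb R}ds\int\varphi(s,\theta)\,\kappa_{t+s/\sqrt n}(d\theta).$$

By compactness it is enough to consider points $t^{(n)}\to t$ in $J$ with the following properties: $u_n=\sqrt n(t^{(n)}-t)$ converges to some $u\in[-\infty,\infty]$, and either all $u_n\ge0$ or all $u_n<0$.

The measure $\kappa_{t^{(n)}+s/\sqrt n}$ tends weakly to $\kappa_t$ if $s>-u$, and to $\kappa_{t-}$ if $s<-u$. The function $\varphi(s,\cdot)$ is continuous outside $\{\sigma=0,\ g(\psi)=-s\}$. This set is null for both limit measures, for all but countably many $s$. Also $|\varphi(s,\theta)|\le\mathbb P(\|g\|+q|N|\ge|s|)$. Dominated convergence gives

$$\Lambda_n[g](t^{(n)})\to\int\Big(\int_{s>-u}\varphi\,ds\Big)d\kappa_t+\int\Big(\int_{s<-u}\varphi\,ds\Big)d\kappa_{t-}.$$

Now use (5) and the identities

$$\int_{s<-u}\phi(s,v)\,ds=-(v-u)^+\quad(u\ge0),\qquad\int_{s>-u}\phi(s,v)\,ds=(u-v)^+\quad(u\le0).$$

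If all $u_n\ge0$, the limit equals

$$-\int g\,d\kappa_t+\int\Psi(g(\psi)-u,\sigma)\,d(\kappa_t-\kappa_{t-}).$$

If all $u_n<0$, it equals

$$-\int g\,d\kappa_{t-}+\int\Psi(u-g(\psi),\sigma)\,d(\kappa_t-\kappa_{t-}).$$

In both cases this is $\lim\Gamma_n[g](t^{(n)})$, since the terms with $t_j\ne t$ vanish in the limit. ∎

### 6.2 Two standard inequalities

**Lemma 9.** (i) If $|f_1|,\dots,|f_r|\le q$, then

$$\mathbb E\max_i|\mathbb G_n(f_i)|\le\mathbb E\max_i|\mathbb G(f_i)|+Cn^{-1/6}(\log2r)^{3/2}.$$

(ii) Let $\eta_1,\dots,\eta_r$ be i.i.d. Let $\mathcal F$ be a class of $\{-1,0,1\}$-valued functions with at most $M$ distinct restrictions to any $r$ points, for which the suprema below are measurable. Suppose that $\mathbb E|f(\eta_1)|\le p$ for all $f\in\mathcal F$. With $l=\log(2M)/r$,

$$\mathbb E\sup_{f\in\mathcal F}\Big|\frac1r\sum_if(\eta_i)-\mathbb Ef(\eta_1)\Big|\le C\big(\sqrt{pl}+l\big).$$

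*Proof.* (i) The function $\lambda^{-1}\log\sum_i(e^{\lambda z_i}+e^{-\lambda z_i})$ is within $\lambda^{-1}\log2r$ of $\max_i|z_i|$. Its third derivative in a direction $v$ is at most $8\lambda^2\|v\|_\infty^3$ in absolute value. Replace the $n$ summands one at a time by Gaussian vectors with the same covariance. By Taylor's formula, the expectation changes by at most $C\lambda^2n^{-1/2}(\log2r)^{3/2}$ in total. Take $\lambda=n^{1/6}$.

(ii) Let $a=\mathbb E\sup_f\frac1r\sum_i|f(\eta_i)|$. Symmetrization and the maximal inequality for finitely many Rademacher sums bound the left side by $C\sqrt{al}$. The same bound holds for the class $\{|f|\}$. Hence $a\le p+C\sqrt{al}$, which gives $a\le2p+C'l$. ∎

### 6.3 Proof of (10)

Let $P_d$ be the averaging projection of $L^2$ onto functions constant on dyadic intervals of length $2^{-d}$. Then $\mathbb G\circ P_d$ is the conditional expectation of $\mathbb G$ given its values on those functions. By (B) and Fernique's theorem, $\mathbb E\|\mathbb G\|<\infty$. Martingale convergence in the separable Banach space $C(K)$ gives

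$$\omega_d:=\mathbb E\|\mathbb G-\mathbb G\circ P_d\|\to0 .$$

Fix $d$ and $\varepsilon\in(0,1)$. We shall prove, with $C$ independent of $d$ and $\varepsilon$, that

$$\limsup_n\mathbb E\,\|S_n-\Gamma_n[\mathbb G_n\circ P_d]\|\le C(\varepsilon+\omega_d). \tag{12}$$

Since $P_d$ has finite rank, (2) gives $\mathbb E\|\mathbb G_n\circ P_d-\mathbb G\circ P_d\|\to0$. So (11) and (12) imply (10).

**Step 1: subsampling.** Let $r=\lfloor n^{3/4}\rfloor$. Fix disjoint tuples $\alpha^1,\dots,\alpha^r$, with union $\mathcal I$. Write $Y_i,V_i,\tau_i,\ell_i,\psi_i,\sigma_i,\zeta_{ij},\xi_{ij}$ for the quantities attached to $\alpha^i$. Put

$$S_n^*(t)=\frac{\sqrt n}r\sum_{i=1}^rY_i\,\phi\big(\sqrt n(\tau_i-t),V_i\big).$$

The average of $S_n^*$ over all permutations of the vertices is $S_n$. Permutations preserve the joint law of the labels and edges, and leave $\mathbb G_n$ unchanged. By convexity of the norm, it suffices to prove (12) with $S_n^*$ in place of $S_n$.

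Define

$$\mathbb G'(f)=n^{-1/2}\sum_{j\notin\mathcal I}\Big(f(X_j)-\int f\Big),\qquad g=\mathbb G'\circ P_d .$$

The random function $g$ lies in a fixed finite-dimensional subspace of $C(K)$, and $\sup_n\mathbb E\|g\|^2<\infty$. Moreover, $\mathbb E\|g-\mathbb G_n\circ P_d\|\le C_d\sqrt{r/n}\to0$. So we may also replace $\mathbb G_n\circ P_d$ by $g$ in (12).

**Step 2: Gaussian replacement.** Lemma 6(ii), with $I=\alpha^i$, gives

$$V_i=\mathbb G'(\psi_i)+\eta_i+n^{-1/2}\sum_{j\in\mathcal I\setminus\alpha^i}\xi_{ij}+R_i,\qquad\eta_i=n^{-1/2}\sum_{j\notin\mathcal I}\big(\ell_i(\zeta_{ij})-\psi_i(X_j)\big).$$

Here $\mathbb ER_i^2\le C/n$. The third term has eighth moment at most $C(r/n)^4\le C/n$.

Let $\mathcal A$ be generated by all the labels and by the edges inside $\mathcal I$. Given $\mathcal A$, the summands of the $\eta_i$ are centered and bounded by $q/\sqrt n$. They are conditionally independent over all pairs $(i,j)$, because they use disjoint sets of edges. Let $\hat\sigma_i^2=\operatorname{Var}(\eta_i\mid\mathcal A)$.

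Apply the quantile coupling to each $\eta_i$ conditionally on $\mathcal A$, using independent auxiliary randomness. By Rio's bound, this gives i.i.d. standard normal variables $N_1,\dots,N_r$, independent of $\mathcal A$, with

$$\mathbb E(\eta_i-\hat\sigma_iN_i)^2\le C/n.$$

Given $X_{\alpha^i}$, the variable $n\hat\sigma_i^2$ is a sum of $n-kr$ bounded i.i.d. terms with mean $\sigma_i^2$. Hence

$$\mathbb E|\hat\sigma_i-\sigma_i|^8\le\mathbb E|\hat\sigma_i^2-\sigma_i^2|^4\le C\big((r/n)^4+n^{-2}\big)\le C/n .$$

Call $i$ *bad* if

$$|V_i-\mathbb G'(\psi_i)-\sigma_iN_i|>\varepsilon\quad\text{or}\quad|\mathbb G'(\psi_i-P_d\psi_i)|>\log n .$$

Markov's inequality for the first event and Hoeffding's inequality for the second give $\mathbb P(i\text{ is bad})\le C_\varepsilon/n$. Therefore $B_n=\frac{\sqrt n}r\#\{\text{bad }i\}$ satisfies $\mathbb EB_n\to0$.

With $\max\emptyset=0$, put

$$\rho=\varepsilon+\min\Big\{\log n,\ \max_{i:Y_i=1}|\mathbb G'(\psi_i-P_d\psi_i)|\Big\}.$$

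If $Y_i=1$ and $i$ is not bad, then

$$|V_i-g(\psi_i)-\sigma_iN_i|\le\rho. \tag{13}$$

The labels outside $\mathcal I$ are independent of $(Y_i,\psi_i)_{i\le r}$. Apply Lemma 9(i) conditionally on the latter. Since $\psi_i\in K$ when $Y_i=1$, we get

$$\mathbb E\rho\le\varepsilon+\omega_d+o(1). \tag{14}$$

**Step 3: concentration.** Define

$$Q(t,z)=\frac{\sqrt n}r\sum_{i=1}^rY_i\,\phi\big(\sqrt n(\tau_i-t),\ g(\psi_i)+\sigma_iN_i+z\big).$$

By (13) and the monotonicity of $\phi$,

$$Q(t,\rho)-2B_n\le S_n^*(t)\le Q(t,-\rho)+2B_n\qquad\text{for all }t\in J. \tag{15}$$

Condition on the labels outside $\mathcal I$, which fixes $g$. The triples $(X_{\alpha^i},Y_i,N_i)$ are then i.i.d., and $Q(t,z)$ has mean $\Lambda_n[g+z](t)$. Its $i$th summand is

$$Y_i\Big(\mathbf 1\{\sqrt n\,\tau_i+g(\psi_i)+\sigma_iN_i\le\sqrt n\,t-z\}-\mathbf 1\{\tau_i\le t\}\Big).$$

As $(t,z)$ varies, the vector of summands takes at most $(r+1)^2$ values. For $|z|\le1+\log n$, the mean absolute value of a summand is at most $C(\|g\|+\log n)/\sqrt n$. This follows from (5) and the boundedness of the density of $\tau$ under $\nu$. Lemma 9(ii) now gives

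$$\mathbb E\sup_{t\in J,\ |z|\le1+\log n}\big|Q(t,z)-\Lambda_n[g+z](t)\big|=O(n^{-1/8}\log n). \tag{16}$$

Being uniform in $z$, this bound applies at the random values $z=\pm\rho$.

**Step 4: conclusion.** Let

$$e_n(g)=\sup_{|z|\le1+\|g\|}\|\Lambda_n[g+z]-\Gamma_n[g+z]\|.$$

By (11), $e_n(g)\le C(1+\|g\|)$. Lemma 8 and the properties of $g$ from Step 1 then give $\mathbb Ee_n(g)\to0$. For every real $z$,

$$\|\Lambda_n[g+z]-\Gamma_n[g]\|\le C|z|+e_n(g).$$

This follows from the first bound in (11) if $|z|\le1+\|g\|$, and from the second otherwise. Combining it with (15) and (16), we obtain

$$\mathbb E\|S_n^*-\Gamma_n[g]\|\le C\,\mathbb E\rho+o(1).$$

With (14), this proves (12), and hence Theorem 4. ∎

### 6.4 Proof of Corollary 5

The map $x\mapsto\theta_x$ is continuous and $x\mapsto\psi_x$ is Lipschitz. So (B) follows from Dudley's entropy criterion.

Choose $O$ disjoint from $\mathcal C$, and extend $\tau$ to a $C^1$ function near the cube. On the compact set $\tau^{-1}(O)\cap[0,1]^k$ we have $\nabla\tau\neq0$. Cover this set by finitely many $C^1$ charts $x=\Phi(t,z)$, with $z\in\mathbb R^{k-1}$ and $\tau(\Phi(t,z))=t$.

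Use a partition of unity and change variables. This gives the disintegration in (A). For $g\in C_b(\Theta)$, it expresses $\int g\,d\kappa_t$ as a finite sum of integrals over $z$, with bounded and compactly supported integrands. These integrands are continuous in $t$ except where $\Phi(t,z)$ lies on the boundary of the cube.

For $t\notin\mathcal C$, the level set $\{\tau=t\}$ meets each facet within a submanifold of dimension $k-2$; if $k=1$ it does not meet the boundary. So the exceptional $z$ form a null set, and $t\mapsto\kappa_t$ is continuous by dominated convergence. Theorem 4 applies with no jumps. The last assertion is Sard's theorem. ∎

## 7. Proof of Theorem 1

**(a)** Let $y$ be as stated and put $t=D(y)$. Then $\{D\le t\}=[0,y]$. As $\eta\to0$, the set $\{D\le t+\eta\}$ is an interval with right endpoint $y+\eta/D'(y)+o(\eta)$.

The pair $\theta_x$ is a continuous function of $W_x$, and $y$ is a Lebesgue point. It follows that $t$ is regular, with $\kappa_t=\delta_{\theta_y}/D'(y)$. Thus $a_t=\mathbf 1_{[0,y]}$, $m_t=W_y/D'(y)$ and $\chi_n(y)=Z_n(t)$. Theorem 2 applies. The last assertion follows from Lebesgue's differentiation theorems for monotone functions and for Bochner integrals.

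**(b)** Assumption (A) holds with $\kappa_t=\delta_{\theta_y}/D'(y)$ for $t=D(y)$, $0\le y<1$, and $\kappa_t=0$ otherwise. The only jumps are at $D(0)$ and $D(1)$.

Suppose that $\chi$ has a continuous version on a compact interval $I$. Then so does $y\mapsto\mathbb G(W_y)$. By martingale convergence in $C(I)$, as in §6.3, $\mathbb G(P_dW_y)$ converges uniformly on $I$ almost surely. Each $\mathbb G\circ P_d$ is continuous on $L^2$. Hence $\mathbb G$ has a continuous version on $K=\{W_y:y\in I\}$.

Take $I\subset(0,1)$ with $[a,b]$ in its interior. Theorem 4, with $J=D([a,b])$ and $O=D(I)$, gives $\sup_{[a,b]}|\chi_n-\chi|\to0$ in probability.

Conversely, suppose that $\chi_n$ converges in law to $\tilde\chi$ in $\mathcal D[a,b]$. By (a), the finite-dimensional laws of $\tilde\chi$ and $\chi$ agree on a dense set containing $b$. They then agree everywhere, since $\tilde\chi$ is right-continuous and $\chi$ is continuous in quadratic mean.

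Thus $\tilde\chi$ is a càdlàg Gaussian process that is continuous in quadratic mean. Its oscillation at each fixed point is almost surely zero. By the Itô–Nisio theorem, its paths are almost surely continuous. Since $a$ and $b$ are arbitrary, $\chi$ has a continuous version on $(0,1)$.

**(c)** Apply Theorem 4 with $J=[D(0),D(1)]$, $O=[-1,2]$ and $K=\{W_y:0\le y\le1\}$. For $i=0,1$ we have $\chi(i)=-\mathbb G(W_i)/D'(i)$. At $t=D(y)$ with $y<1$, the two terms $L_j$ are therefore

$$\Psi\Big(-\chi(0)-\sqrt n\,\frac{D(y)-D(0)}{D'(0)},\ \gamma_0\Big)\quad\text{and}\quad-\Psi\Big(\chi(1)-\sqrt n\,\frac{D(1)-D(y)}{D'(1)},\ \gamma_1\Big).$$

At $y=1$ we have $Z(D(1))=0$, and the second term is $-\Psi(-\chi(1),\gamma_1)=\chi(1)-\Psi(\chi(1),\gamma_1)$. So the same approximation of $\chi_n$ holds there too.

We may replace $(D(y)-D(0))/D'(0)$ by $y$. For $y\le M/\sqrt n$, this changes the argument of $\Psi$ by $o(1)$. For $y>M/\sqrt n$, both values of $\Psi$ are uniformly small when $M$ is large, because $\min D'>0$. The endpoint $1$ is treated in the same way. This proves (3).

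To obtain (4), split $[0,1]$ into three parts. Up to a uniform $o_{\mathbb P}(1)$, the right side of (3) behaves as follows.

- On $[0,n^{-1/4}]$ it decreases from $\Psi(\chi(0),\gamma_0)$ to $\chi(0)$.
- On $[n^{-1/4},1-n^{-1/4}]$ it equals $\chi$.
- On $[1-n^{-1/4},1]$ it decreases from $\chi(1)$ to $-\Psi(-\chi(1),\gamma_1)$.

This gives (4).

Finally, $\chi_n(0)-\chi_n(n^{-1/4})\to\Psi(-\chi(0),\gamma_0)$ in probability. If $D(0)>0$, then

$$\operatorname{Var}\chi(0)+\gamma_0^2=\frac{D(0)(1-D(0))}{D'(0)^2}>0,$$

so this limit is positive with positive probability. Tightness in $\mathcal D[0,1]$ would force it to be zero.

**(d)** Under the stated modulus of continuity, the set $\{W_y\}$ has $\eta$-covering number at most $\exp(C\eta^{-1/p})$ in $L^2$. Dudley's entropy integral is finite when $p>1/2$, so $\chi$ has a continuous version.

For the example, take intervals $I_j\subset[1/4,1/2]$, $j\ge1$, with disjoint interiors and lengths $2^{-j-2}$. Cut $I_j$ into $M_j=2^{16^j}$ equal pieces. Let $e_{j,a}$ be one full period of a unit sine wave on the $a$th piece, and zero elsewhere. Let $\mathsf H^j$ be the Sylvester–Hadamard matrix of order $M_j$; it is symmetric, with entries $\pm1$ and orthogonal rows. Put

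$$W(x,y)=\frac{1+x+y}4+\sum_{j\ge1}2^{-j-2}\sum_{a,b\le M_j}\mathsf H^j_{ab}\,e_{j,a}(x)\,e_{j,b}(y).$$

At most one term of the series is nonzero at any point, and the series converges uniformly. So $W$ is continuous and symmetric, with values in $[1/8,7/8]$. Since each $e_{j,a}$ has integral zero, $D(x)=3/8+x/4$.

Let $x_{j,a}$ be the point where $e_{j,a}=1$. For fixed $j$, consider the $M_j$ variables

$$\mathbb G(W_{x_{j,a}})-\tfrac14\mathbb G(\mathrm{id}).$$

By orthogonality of the rows of $\mathsf H^j$, they are independent centered Gaussians with variance $2^{-3j-7}$. Since $2^{-3j}\log M_j\to\infty$, their maximum tends to infinity in probability. Hence $\max_a|\chi(x_{j,a})|\to\infty$ in probability as $j\to\infty$.

By (a), the finite-dimensional distributions of $\chi_n$ converge at all points of $(0,1)$. It follows that $\sup_{[1/4,1/2]}|\chi_n|\to\infty$ in probability. ∎
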